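\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}

\title{Transversal $F$-factors in labelled subgraphs of the balanced blow-up of $F$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Call a spanning subgraph of the $n$-blow-up of a graph $F$ \emph{labelled} if its vertices can be labelled so that the missing edges are exactly those whose ends have equal labels. When no label is repeated within a part, a transversal copy of $F$ is a list colouring of $F$, and a transversal $F$-factor is a packing of list colourings. The List Packing Conjecture of Cambie, Cames van Batenburg, Davies and Kang says that a factor needs parts only a constant factor larger than a single copy does, that is, $\chi^\star_\ell(F)=O(\chi_\ell(F))$. The best previous bound in terms of $\chi_\ell(F)$ was exponential.

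We prove that $\chi^\star_\ell(F)=O(\chi_\ell(F)+\log\Delta(F))$. This establishes the conjecture for all regular graphs, and for all graphs with $N$ vertices and at least $N^{1+\varepsilon}$ edges. Our second result is the polynomial bound $\chi^\star_\ell(F)=O(\chi_\ell(F)^2\log^2\chi_\ell(F))$ for every graph. It follows that, for every regular graph $F$ and every $n$, the minimum degree threshold for a transversal $F$-factor in a labelled subgraph is at most $(1-c/\chi_\ell(F))n$, which is best possible up to the absolute constant $c$.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{$n$-blow-up} of a graph $F$ has a part $V_v$ of size $n$ for each $v\in V(F)$, and its edges are all pairs between $V_u$ and $V_v$ with $uv\in E(F)$. Let $G$ be a spanning subgraph of this blow-up. Following Ergemlidze and Molla \cite{EM}, put
\[
 \delta^*(G):=\min_{uv\in E(F)}\delta(G[V_u,V_v]).
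\]
A \emph{transversal copy of $F$} consists of one vertex from each part, such that the vertices from $V_u$ and $V_v$ are adjacent in $G$ whenever $uv\in E(F)$. A \emph{transversal $F$-factor} is a partition of $V(G)$ into transversal copies.

The degree condition that forces a factor has been studied mostly for cliques and cycles. For $F=K_r$ the problem was raised by Fischer \cite{Fischer}. When $n$ is large, $\delta^*(G)\ge(1-1/r)n+1$ suffices, by work of Magyar and Martin \cite{MM}, Martin and Szemer\'edi \cite{MS}, and Keevash and Mycroft \cite{KM}. For $F=C_r$, H\"aggkvist (see \cite{Johansson}) conjectured that $\delta^*(G)\ge(1+1/r)n/2+1$ suffices, and Ergemlidze and Molla \cite{EM} proved this asymptotically.

In both cases the factor appears soon after the first copy, for which the thresholds are $(1-1/(r-1))n$ and $n/2$. One would like to know whether this is true of every $F$: when we ask for a factor in place of one copy, does the number $n-\delta^*(G)$ of missing neighbours that can be tolerated drop by at most a constant factor?

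We study this question for labelled subgraphs. Say that $G$ is \emph{labelled} if its vertices can be given labels so that an edge of the blow-up is absent from $G$ exactly when its ends have the same label. For instance, the extremal graph for H\"aggkvist's conjecture \cite[Example~4]{EM} is labelled when the cycle is odd.

Suppose that the labels within each part are distinct, and let $L(v)$ be the set of labels on $V_v$. Then $L$ is an \emph{$n$-list assignment} of $F$, and transversal copies are proper $L$-colourings. A transversal factor is an \emph{$L$-packing}: a family of $n$ proper $L$-colourings which together use every colour of $L(v)$ at $v$, for every $v$. The \emph{list chromatic number} $\chi_\ell(F)$ is the least $n$ for which every $n$-list assignment has a proper colouring. The \emph{list packing number} $\chi^\star_\ell(F)$ is the least $n$ for which every $n$-list assignment has a packing. In this setting our question is the List Packing Conjecture of Cambie, Cames van Batenburg, Davies and Kang \cite{CCDK}.

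\begin{conjecture}\label{conj:lpc}
There is a constant $C$ such that $\chi^\star_\ell(F)\le C\chi_\ell(F)$ for every graph $F$.
\end{conjecture}

It was shown in \cite{CCDK} that $\chi^\star_\ell(F)\le 2d$ when $F$ is $d$-degenerate with $d\ge1$. This gives $\chi^\star_\ell(F)\le 2^{O(\chi_\ell(F))}$ by the following theorem of Alon \cite{Alon}.

\begin{theorem}\label{thm:alon}
There is $c>0$ such that $\chi_\ell(F)\ge c\log d$ whenever $F$ has a subgraph of average degree $d\ge 1$.
\end{theorem}

The paper \cite{CCDK} also gives a bound of order $\chi(F)\log|V(F)|$. Recently Zhang proved the bounds $(1+o(1))\Delta(F)$ for all graphs \cite{ZhangOre} and $O(\Delta(F)/\log\Delta(F))$ for bipartite graphs \cite{ZhangBip}. To our knowledge, no subexponential bound in terms of $\chi_\ell(F)$ was known, even for regular graphs; see \cite{CCZ} for the recent status of the conjecture.

Our first result proves Conjecture~\ref{conj:lpc} up to an additive logarithm of the maximum degree.

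\begin{theorem}\label{thm:main}
There is a constant $C$ such that the following holds for every graph $F$ of maximum degree $\Delta\ge1$. If $n\ge C(\chi_\ell(F)+\log\Delta)$, then every $n$-list assignment of $F$ has a packing.
\end{theorem}

By Theorem~\ref{thm:alon}, the second term is dominated by the first unless the degrees of $F$ are extremely uneven.

\begin{corollary}\label{cor:regular}
For every $R$ there is $C_R$ such that $\chi^\star_\ell(F)\le C_R\chi_\ell(F)$ whenever $F$ has a subgraph of average degree $d\ge1$ with $\Delta(F)\le d^R$. In particular, Conjecture~\ref{conj:lpc} holds for regular graphs and, for each fixed $\varepsilon>0$, for graphs with $N$ vertices and at least $N^{1+\varepsilon}$ edges.
\end{corollary}

Our second result makes no assumption on the degrees.

\begin{theorem}\label{thm:poly}
There is a constant $C$ such that the following holds for every graph $F$ with $k:=\chi_\ell(F)\ge2$. If $n\ge Ck^2\log^2k$, then every $n$-list assignment of $F$ has a packing.
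\end{theorem}

The two theorems give a minimum degree condition that is valid for every $F$ and every $n$.

\begin{corollary}\label{cor:blowup}
Let $k:=\chi_\ell(F)\ge 2$ and $r:=\lceil C\min\{k+\log\Delta(F),\,k^2\log^2k\}\rceil$, where $C$ is the larger of the two constants above. Every labelled subgraph $G$ of the $n$-blow-up of $F$ with $\delta^*(G)\ge(1-1/r)n$ has a transversal $F$-factor.
\end{corollary}

\begin{proof}
Let $D:=n-\delta^*(G)$. We may assume $D\ge1$, and we have $n/D\ge r$. A label that occurs more than $D$ times in a part occurs in no neighbouring part, so its occurrences in that part can be replaced by new, distinct labels without changing $G$. Thus we may assume that each label occurs at most $D$ times in each part.

Order each part so that equal labels are consecutive, and deal its vertices cyclically into $D$ piles. No pile repeats a label. For each $i$, the $i$th piles of all the parts have a common size, which is at least $r$. Apply Theorem~\ref{thm:main} or Theorem~\ref{thm:poly} to the $i$th piles for every $i$.
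\end{proof}

For the graphs in Corollary~\ref{cor:regular} we have $r=O(k)$. The next example shows that this is the correct order.

\begin{example}
Take a $(k-1)$-list assignment $L$ of $F$ with no proper colouring, and let $n$ be divisible by $k-1$. Use each colour of $L(v)$ as the label of $n/(k-1)$ vertices of $V_v$. The resulting labelled subgraph has $\delta^*(G)\ge(1-1/(k-1))n$ and contains no transversal copy of $F$.
\end{example}

We do not settle Conjecture~\ref{conj:lpc} for graphs in which $\log\Delta(F)$ is much larger than $\chi_\ell(F)$. Our method also relies on the labels, so it does not apply to arbitrary subgraphs of the blow-up or to the correspondence version of the conjecture.

The proofs have two ingredients. The first is a Splitting Lemma (Section~\ref{sec:split}), a discrepancy theorem in which each vertex of a graph chooses its own partition of a common ground set and adjacent vertices must choose compatible partitions. The second is a game (Section~\ref{sec:game}) that lets us treat an arbitrary list colouring almost as if it were random.

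The game is a Waiter--Client game. Bednarska-Bzd\c ega, Hefetz, Krivelevich and \L uczak \cite{BHKL} showed that Waiter can force spanning structures in such games at linear bias. Our strategy uses a potential in the manner of Erd\H os and Selfridge \cite{ES}, with the kind of count that Walkup \cite{Walkup} used for random bipartite digraphs. Moving in a subspace on which the first-order change of a potential is controlled is a familiar idea in discrepancy theory \cite{LM,PV}. Here the potential is a Perron eigenvalue, which is what makes the result independent of the number of vertices. The set of spare lines in Section~\ref{sec:main} plays the role of the flexible set in Montgomery's absorbing method \cite{Montgomery}.

\subsection{Notation}
All graphs are finite and logarithms are natural. We write $[n]:=\{1,\dots,n\}$, and $N[v]$ is the closed neighbourhood of $v$. For a smooth function $\Phi$, we write $\nabla^2\Phi$ for its Hessian matrix and $\|\nabla^2\Phi\|$ for the operator norm of that matrix.

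\section{The Splitting Method}\label{sec:split}

\begin{lemma}[The Splitting Lemma]\label{lem:split}
For every $0<\varepsilon<1$ and $b\in\mathbb N$ there is $c>0$ such that the following holds whenever $m_1,m_2\ge m\ge c^{-2}$. Let $\Gamma$ be a graph with $\Delta(\Gamma)\le e^{c\sqrt m}$. For every $v\in V(\Gamma)$, let $I_v$ be a set of size at most $e^{c\sqrt m}$, and for $h\in\{1,2\}$ let $\cS^h_v$ be a family of at most $e^{cm_h}$ subsets of $I_v$, each of size at most $m_h$. Then there are maps $\sigma_v:I_v\to\{0,1,\dots,b\}$ such that
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} if $uv\in E(\Gamma)$, $x\in I_u\cap I_v$, and $\sigma_u(x),\sigma_v(x)\ne0$, then $\sigma_u(x)=\sigma_v(x)$;
\item\label{S2} $\bigl||S\cap\sigma_v^{-1}(\tau)|-|S|/b\bigr|\le\varepsilon m_h$ for all $v$, $h$, $S\in\cS^h_v$ and $\tau\in[b]$.
\end{enumerate}
\end{lemma}

If $\Gamma$ has at most $e^{cm}$ vertices, then one random map can serve as every $\sigma_v$. In general no single map will do, and the Local Lemma does not apply because an element may lie in arbitrarily many sets $I_v$. We deduce Lemma~\ref{lem:split} from the following continuous statement.

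\begin{lemma}\label{lem:glue}
For all $A\ge1$ and $0<\rho<1$ there is $B\ge1$ such that the following holds for every $P\ge1$, with $m:=(ABP)^2$. Let $\Gamma$ be a graph with $\Delta(\Gamma)\le e^P$ and let $I$ be a finite set. For every vertex $v$, let $I_v\subseteq I$ have size at most $e^P$, and let $\Phi_v:\R^I\to[0,AP]$ be smooth, and even and $2\pi$-periodic in each coordinate. Suppose that at every point
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $\|\nabla\Phi_v\|_1\le AP$ and $\|\nabla\Phi_v\|_\infty\le AP/m$;
\item\label{A2} $\|\nabla^2\Phi_v\|\le P$ and $\tr\nabla^2\Phi_v\le P-\Phi_v$.
\end{enumerate}
Then there are $t_v,r_v\in[0,\pi]^I$ such that $\Phi_v(t_v)\le500P$ and $\sum_x r_{v,x}\le2\rho m$ for every $v$, and
\[
 |t_{u,x}-t_{v,x}|\le r_{u,x}+r_{v,x}+2\rho\qquad\text{for all $uv\in E(\Gamma)$ and $x\in I_u\cap I_v$.}
\]
\end{lemma}

Informally, we record the violations of these conditions in a matrix and minimize its largest eigenvalue. Condition \ref{A2} says that adding noise to $t_v$ decreases $\Phi_v$ when $\Phi_v$ is large. We use noise that varies slowly along $\Gamma$. This leaves enough freedom to remove the dangerous part of the second derivative of the eigenvalue, so the violations at a minimum must be small.

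\begin{proof}
We may assume that $\Gamma$ is connected. We may also assume that it has an edge, by attaching a copy of the vertex if there is only one. Let $B$ be large in terms of $A$ and $\rho$, and put $\beta:=BP$ and $s:=1/(B^2P)$. Using \ref{A1}, we have
\begin{equation}\label{eq:param}
 \beta^2s=P,\qquad \beta^2\le m,\qquad \|\nabla\Phi_v\|_2^2\le sP,\qquad e^{\beta\rho}\ge\max\{2m,4e^P\}.
\end{equation}

To each edge $uv$ associate the following linear forms in the variables $(t,r)$:
\[
 \pm(t_{u,x}-t_{v,x})-r_{u,x}-r_{v,x}\quad(x\in I_u\cap I_v),\qquad
 \frac1m\sum_x r_{u,x},\qquad \frac1m\sum_x r_{v,x}.
\]
There are at most $4e^P$ of them. With the sum taken over these forms $\ell$, define
\[
 \psi_{uv}:=\log\Bigl(1+\sum_\ell e^{\beta(\ell-\rho)}\Bigr),\qquad
 \varphi_{uv}:=\Phi_u(t_u)+\Phi_v(t_v)+\psi_{uv}.
\]
Let $M$ be the symmetric matrix with $M_{uv}=e^{\varphi_{uv}}$ on edges and zeros elsewhere, and let $\Lambda$ be its largest eigenvalue. Since $M_{uv}\le\Lambda$, we have
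\begin{equation}\label{eq:entries}
 \Phi_u(t_u)\le\log\Lambda\quad\text{and}\quad \ell\le\rho+\beta^{-1}\log\Lambda
\end{equation}
for every vertex $u$ and every form $\ell$. It therefore suffices to find a point with $\log\Lambda\le500P$.

We minimize $\Lambda$ over $t_v\in\R^I$ and $r_v\in[0,\pi]^I$. Replacing every coordinate of $t$ by $\arccos(\cos t_{v,x})$ preserves each $\Phi_v$ and does not increase any $|t_{u,x}-t_{v,x}|$. So it does not increase any entry of $M$. Hence the minimum is attained at a point with all $t_v\in[0,\pi]^I$, which we now fix. Comparison with $t=r=0$ gives $\log\Lambda\le P+2AP+1\le4AP$. By \eqref{eq:entries}, $\sum_xr_{v,x}\le2m$ for every $v$.

\medskip\noindent\emph{Derivatives of $\Lambda$.}
By the Perron--Frobenius theorem, $\Lambda$ is simple and has a positive unit eigenvector $f$. Let $(u,v)$ be a random ordered edge with distribution
\[
 \mu(u,v):=M_{uv}f_uf_v/\Lambda.
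\]
This distribution is symmetric and its marginals are $f_u^2$. All expectations below are taken with respect to $\mu$.

Let $f^{(1)}=f,f^{(2)},\dots$ be an orthonormal eigenbasis of $M$, with eigenvalues $\Lambda(1-\nu_j)$ where $0=\nu_1<\nu_2\le\cdots$. Put $e_j(u):=f^{(j)}_u/f_u$. The functions $e_j$ form an orthonormal basis for the inner product $\langle g,g'\rangle:=\E[g(u)g'(u)]$, and
\begin{equation}\label{eq:energy}
 \E(e_j(u)-e_j(v))^2=2\nu_j.
\end{equation}
Suppose that $(t,r)$ moves along a line, and let primes denote derivatives along it. The standard formulas for a simple eigenvalue \cite[Chapter~II]{Kato} are
\[
 \Lambda'=f^{T}M'f,\qquad \Lambda''=f^TM''f+2\sum_{j\ge2}\frac{((f^{(j)})^TM'f)^2}{\Lambda\nu_j}.
\]
Put $X:=\varphi'_{uv}$ and $\overline X(u):=\E[X\mid u]$. Then $(M'f)_u=\Lambda f_u\overline X(u)$, so these formulas become
\begin{equation}\label{eq:derivatives}
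 \frac{\Lambda'}{\Lambda}=\E X,\qquad
 \frac{\Lambda''}{\Lambda}=\E[\varphi_{uv}''+X^2]+2\sum_{j\ge2}\frac{\langle\overline X,e_j\rangle^2}{\nu_j}.
\end{equation}

Let $N\ge1$ be the number of $j$ with $\nu_j\le s$, and put $K(u):=\sum_{j\le N}e_j(u)^2$. Then $\E K(u)=N$. By \eqref{eq:energy} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:K}
 \E|K(u)-K(v)|\le\sum_{j\le N}2\sqrt{2\nu_j}\le 3N/B.
\end{equation}

Give each form $\ell$ of the edge $uv$ the weight $w_\ell:=e^{\beta(\ell-\rho)-\psi_{uv}}$. These weights sum to $1-e^{-\psi_{uv}}$, and $\psi'_{uv}=\beta\sum_\ell w_\ell\ell'$. For $x\in I_u\cap I_v$, let $w_x=w_x(u,v)$ be the total weight of the two forms indexed by $x$. For other $x$, put $w_x:=0$.

\begin{claim}
For every vertex $u$ and every $x\in I$,
\begin{equation}\label{eq:spread}
 \E[w_x\mid u]\le 1/m.
\end{equation}
\end{claim}

\begin{proof}
If $r_{u,x}=\pi$, then both forms indexed by $x$ are nonpositive, so $w_x\le2e^{-\beta\rho}\le1/m$. Otherwise we may increase $r_{u,x}$. This changes $\varphi_{uv}$ at rate at most $\beta(1/m-w_x)$ on each edge at $u$, and leaves the other edges unchanged. The claim follows from $\Lambda'\ge0$.
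\end{proof}

\begin{claim}
We have
\begin{equation}\label{eq:Phi}
 \E[K(u)\Phi_u(t_u)]\le21PN.
\end{equation}
\end{claim}

\begin{proof}
Keep $r$ fixed and move $t$ in a direction $g=(g_v)$, where $g_v\in\R^I$. Then $X=Y_u+Y_v+W$, where
\[
 Y_u:=\nabla\Phi_u\cdot g_u,\qquad W:=\psi'_{uv}=\sum_x\omega_x(g_{u,x}-g_{v,x}),
\]
and the coefficients $\omega_x=\omega_x(u,v)$ do not depend on $g$ and satisfy $|\omega_x|\le\beta w_x$. Direct differentiation shows that both $\psi''_{uv}$ and $W^2$ are at most
\[
 U:=\beta^2\sum_xw_x(g_{u,x}-g_{v,x})^2.
\]
Put $H(g):=\E[g_u^T(\nabla^2\Phi_u)g_u]$ and $\overline W(u):=\E[W\mid u]$. Then
\[
 \E[\varphi''_{uv}+X^2]\le2H(g)+6\E Y_u^2+4\E U,\qquad
 \E\overline X^2\le6\E Y_u^2+3\E\overline W^2.
\]

Let $\cH$ be the space of directions with orthonormal basis $\{e_j\otimes\mathbf 1_x: j\le N,\ x\in I\}$. Its squared norm is $\E\|g_u\|_2^2$. Let $\cH_0$ consist of those $g\in\cH$ for which $\langle\overline X,e_j\rangle=0$ for all $j\le N$. Since $\overline X$ is linear in $g$, this is a subspace of codimension at most $N$. For $g\in\cH_0$, the last term of \eqref{eq:derivatives} is at most $2\E\overline X^2/s$. The variable $t$ is unconstrained, so $\Lambda''\ge0$. As $s\le1$, we obtain
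\begin{equation}\label{eq:second}
 0\le2H(g)+\frac{18}s\E Y_u^2+4\E U+\frac6s\E\overline W^2\qquad\text{for all $g\in\cH_0$.}
\end{equation}

The last three terms are positive semidefinite quadratic forms in $g$. We bound their traces on $\cH$. By \eqref{eq:param}, the trace of $\E Y_u^2$ is $\E[K(u)\|\nabla\Phi_u\|_2^2]\le sPN$. By \eqref{eq:energy} and $\sum_xw_x\le1$, the trace of $\E U$ is at most $2\beta^2sN=2PN$. For $g=e_j\otimes\mathbf 1_x$, the Cauchy--Schwarz inequality and \eqref{eq:spread} give
\[
 \overline W(u)^2\le\frac{\beta^2}m\,\E[w_x(e_j(u)-e_j(v))^2\mid u].
\]
So the trace of $\E\overline W^2$ is at most $2sN$. The three terms together therefore have trace at most $18PN+8PN+12N\le38PN$ on $\cH$, and hence also on $\cH_0$.

By \ref{A2}, the trace of $H$ on $\cH$ is
\[
 \E[K(u)\tr\nabla^2\Phi_u]\le PN-\E[K(u)\Phi_u].
\]
Also $|H(g)|\le P$ for unit vectors $g$, so passing to $\cH_0$ increases the trace by at most $PN$. Summing \eqref{eq:second} over an orthonormal basis of $\cH_0$ gives $0\le42PN-2\E[K(u)\Phi_u]$.
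\end{proof}

\begin{claim}
We have
\begin{equation}\label{eq:psi}
 \E[K(u)(1-e^{-\psi_{uv}})]\le N/100.
\end{equation}
\end{claim}

\begin{proof}
Multiply each pair $(t_v,r_v)$ by $1-\theta K(v)$. This is allowed for small $\theta\ge0$, so $\Lambda'\ge0$ at $\theta=0$. By \ref{A1}, $\Phi_u'\le\pi APK(u)$.

For a form $\ell$ of the edge $uv$, let $\ell^v$ be the sum of its terms that involve $t_v$ or $r_v$. Then $|\ell^v|\le2\pi$ and $\ell'=-K(u)\ell+(K(u)-K(v))\ell^v$. The entropy of a distribution on at most $4e^P+1$ points is at most $3P$, so
\[
 \beta\sum_\ell w_\ell\ell=\sum_\ell w_\ell(\log w_\ell+\psi_{uv}+\beta\rho)\ge\beta\rho(1-e^{-\psi_{uv}})-3P.
\]
Together with \eqref{eq:derivatives} and \eqref{eq:K}, this gives
\[
 0\le2\pi APN+3PN-\beta\rho\,\E[K(u)(1-e^{-\psi_{uv}})]+6\pi\beta N/B.
\]
The claim follows because $\beta=BP$ and $B$ is large.
\end{proof}

To finish, choose an ordered edge from the distribution $K(u)\mu(u,v)/N$. By \eqref{eq:Phi}, the probability that $\Phi_u>210P$ is at most $1/10$. By symmetry of $\mu$ and \eqref{eq:K}, the probability that $\Phi_v>210P$ is at most $1/10+3/B$. By \eqref{eq:psi}, the probability that $\psi_{uv}>1$ is at most $1/50$.

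Call an ordered edge \emph{light} if $M_{uv}\le e^{-3P}\Lambda$. A light edge has $\mu(u,v)\le e^{-3P}(f_u^2+f_v^2)/2$. As $\Delta(\Gamma)\le e^P$, the sum of $\min\{K(u),K(v)\}\mu(u,v)$ over light edges is at most $e^{-2P}N$. By \eqref{eq:K}, the chosen edge is light with probability at most $e^{-2P}+3/B$.

These four probabilities sum to less than $1$. For an edge that avoids all four events,
\[
 \log\Lambda\le3P+\varphi_{uv}\le3P+420P+1\le500P.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:split}]
Put $\xi:=\varepsilon/(3b)$, and for $\tau\in[b]$ let
\[
 J_\tau:=[(\tau-1)\pi/b+\xi,\ \tau\pi/b-\xi].
\]
This interval occupies more than a fraction $1/b-\xi$ of $[0,\pi]$. Cosine polynomials are dense in $C[0,\pi]$, so there are $R\ge1$ and coefficients $c_{\tau,q}$ such that
\begin{equation}\label{eq:minorant}
 \sum_{q=0}^Rc_{\tau,q}\cos qz\le\mathbf 1_{J_\tau}(z)\quad\text{for $z\in[0,\pi]$},\qquad c_{\tau,0}\ge1/b-\xi.
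\end{equation}
Choose $0<\delta\le1$ with $\delta\sum_{q\ge1}|c_{\tau,q}|\le\xi$ for all $\tau$. Put
\[
 \rho:=\xi^2/4,\qquad \kappa:=\delta/(4000R^2),\qquad A:=2000R/\delta.
\]
Take $B$ from Lemma~\ref{lem:glue}, let $c$ be small in terms of all these constants, and put $P:=\sqrt m/(AB)\ge c\sqrt m\ge1$. Let $I$ be the union of the sets $I_v$. Add the empty set to each family $\cS^h_v$ so that none is empty.

Fix $v$ and $h$. Consider the functions
\[
 y(t)=\pm\frac1{m_h}\sum_{x\in S}\cos qt_x\qquad(S\in\cS^h_v,\ q\in[R]),
\]
indexed by $S$, $q$ and the sign. There are at most $e^{\kappa^2m_h}$ of them. Define
\[
 \Theta=\Theta^h_v:=\frac1{\kappa m_h}\log\sum_ye^{\kappa m_hy}.
\]
Then $\max_y|y|\le\Theta\le1+\kappa$. Write $\E_*$ for the average over $y$ with weights $e^{\kappa m_h(y-\Theta)}$. We have $\nabla\Theta=\E_*\nabla y$, so $\|\nabla\Theta\|_1\le R$ and $\|\nabla\Theta\|_\infty\le R/m$. Moreover,
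\[
 \nabla^2\Theta=\E_*\nabla^2y+\kappa m_h\operatorname{Cov}_*(\nabla y).
\]
Since $\|\nabla y\|_2^2\le R^2/m_h$, the second matrix is positive semidefinite with trace at most $\kappa R^2$. The first matrix is diagonal, its entries have absolute value at most $R^2/m\le\kappa R^2$, and its trace is $-\E_*[q^2y]$.

For each $S$ and $q$, the two signs together make a nonnegative contribution to $\E_*y$. Hence $\E_*[q^2y]\ge\E_*y$. The weights have entropy at most $\kappa^2m_h$, so $\E_*y\ge\Theta-\kappa$. Thus
\[
 \|\nabla^2\Theta\|\le2\kappa R^2,\qquad\tr\nabla^2\Theta\le2\kappa R^2-\Theta.
\]
It follows that $\Phi_v:=(500P/\delta)(\Theta^1_v+\Theta^2_v)$ satisfies the hypotheses of Lemma~\ref{lem:glue}. Let $t_v,r_v$ be given by that lemma. Then $\Theta^h_v(t_v)\le\delta$, and so
\begin{equation}\label{eq:cos}
 \Bigl|\sum_{x\in S}\cos qt_{v,x}\Bigr|\le\delta m_h\qquad\text{for all $S\in\cS^h_v$ and $q\in[R]$.}
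\end{equation}

For $x\in I_v$, put $\sigma_v(x):=\tau$ if $t_{v,x}\in J_\tau$ and $r_{v,x}\le\xi/2$. If there is no such $\tau$, put $\sigma_v(x):=0$. Distinct intervals $J_\tau$ are at distance at least $2\xi>\xi+2\rho$, which gives \ref{S1}. At most $4\rho m/\xi=\xi m$ elements have $r_{v,x}>\xi/2$. By \eqref{eq:minorant} and \eqref{eq:cos},
\[
 |S\cap\sigma_v^{-1}(\tau)|\ge|S|/b-3\xi m_h
\]
for every $\tau\in[b]$. Summing this over the other $b-1$ values of $\tau$ gives the upper bound in \ref{S2}.
\end{proof}

\section{The Offering Game}\label{sec:game}

Fix a graph $F$ with $k:=\chi_\ell(F)$ and an $n$-list assignment $L$. A \emph{cell} is a pair $(\alpha,j)$, where $\alpha$ is a colour and $j\in[n]$. A \emph{row} is the set of cells with a given $j$, a \emph{column} is the set of cells with a given $\alpha$, and a \emph{line} is a row or a column. The \emph{board} of a vertex $v$ is $Q_v:=L(v)\times[n]$. The \emph{lines of $v$} are the $2n$ lines that meet $Q_v$.

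A \emph{diagonal} of $Q_v$ is a set of $n$ of its cells, one in each line of $v$. We read $(\alpha,j)$ as saying that the $j$th colouring uses $\alpha$. Then an $L$-packing is the same as a choice of a diagonal on every board such that adjacent vertices have disjoint diagonals.

We use the value of $\chi_\ell(F)$ as follows. In a \emph{round}, each vertex in some set offers $k$ cells. Regarding the offers as lists, we can let each of these vertices \emph{receive} one of the cells it offered, so that adjacent vertices receive different cells. We have no control over which cell is received. The next lemma shows that suitable offers make this harmless.

\begin{lemma}\label{lem:game}
There are constants $a\in\mathbb N$ and $\eta>0$ such that the following holds, with $p:=1/(4a)$. Let $T$ and $T'$ be sets of size at most $n$. For $x\in T$ and $\tau\in[a]$, let $E(x,\tau)\subseteq T'$. Suppose that
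\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} $|E(x,\tau)|\ge0.9pn+k$ for all $x$ and $\tau$;
\item\label{G2} $\sum_{x\in X}|E(x,\tau)\cap W|\le p|X||W|+\eta n^2$ for all $X\subseteq T$, $W\subseteq T'$ and $\tau$.
\end{enumerate}
The pairs $(x,\tau)$ are presented in some order. For each one, we offer $k$ elements of $E(x,\tau)$ and an adversary selects one of them. Then we can ensure that, for every $X\subseteq T$ with $|X|\le(n+1)/2$, at least $|X|$ distinct elements are selected for the pairs in $X\times[a]$.
\end{lemma}

\begin{proof}
Let $a$ be large and put $\eta:=p/(250a^2)$. For $W\subseteq T'$, define
\[
 q(x,\tau,W):=\frac{|E(x,\tau)\cap W|}{|E(x,\tau)|-k+1}
\]
until $(x,\tau)$ has been played. Afterwards, let $q(x,\tau,W)$ be $1$ if the selected element lies in $W$ and $0$ otherwise. Define
\[
 \Psi:=\sum_{|W|<|X|\le(n+1)/2}\ \prod_{x\in X}\prod_{\tau\in[a]}q(x,\tau,W),
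\]
where $X\subseteq T$ and $W\subseteq T'$. It suffices to show that $\Psi<1$ at the end.

We can keep $\Psi$ from increasing. When $(x,\tau)$ is presented, the part of $\Psi$ that involves this pair has the form
\[
 \frac1{|E(x,\tau)|-k+1}\sum_{z\in E(x,\tau)}\omega(z),\qquad \omega(z)\ge0,
\]
and it becomes $\omega(z)$ if $z$ is selected. Offer $k$ elements with the smallest values of $\omega$. Each of these values is at most the displayed expression.

It remains to bound the initial value. Fix $j=|X|\ge1$ and put $y:=j/n$. There are at most $(e/y)^{2j}$ pairs $(X,W)$. By \ref{G1}, every factor is at most $y/(0.9p)\le5ay$. If $y\le(5a)^{-2}$, then every factor is at most $\sqrt y$, so these pairs contribute at most $(e^2y^{a/2-2})^j\le4^{-j}$.

If $y>(5a)^{-2}$, then $\eta n^2\le0.1pjn$. As $|W|\le n/2$, conditions \ref{G1} and \ref{G2} show that for each $\tau$ the average of $q(x,\tau,W)$ over $x\in X$ is at most $0.6/0.9=2/3$. By the AM--GM inequality, these pairs contribute at most $(25ea^2)^{2j}(2/3)^{aj}\le4^{-j}$. Hence initially $\Psi\le\sum_{j\ge1}4^{-j}<1$.
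\end{proof}

The constants $a$, $p$ and $\eta$ are fixed from now on. We apply Lemma~\ref{lem:game} once to the rows and once to the columns, and then use the following form of Hall's theorem.

\begin{proposition}\label{prop:hall}
Consider a bipartite graph with both sides of size $n'\le n$. If every set $X$ that lies in one side and has $|X|\le(n+1)/2$ has at least $|X|$ neighbours, then the graph has a perfect matching.
\end{proposition}

\begin{proof}
Otherwise there are sets $X$ and $Y$ on opposite sides, with no edges between them, such that $|X|+|Y|=n'+1$. If $X$ is the smaller set, then $|X|\le(n+1)/2$ and $X$ has at most $|X|-1$ neighbours.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The plan is to divide the cells into classes with Lemma~\ref{lem:split} and to play one round for each line and each class assigned to it. Different rounds then cannot give the same cell to adjacent vertices. A single line has only $n$ cells, which is too few for Lemma~\ref{lem:split} to control, but a board has $n^2$ cells. So each vertex has a small number of bad lines. We treat these in special rounds and absorb the cells received there into the rest of the diagonal.

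Put
\[
 b:=4a=1/p,\qquad\zeta:=p/100,\qquad\theta:=\zeta p/8,\qquad\varepsilon:=\min\{\eta,\theta p^2/20\}.
\]
Take $c$ from Lemma~\ref{lem:split}, and let $C$ be large in terms of these constants. Let $n\ge C(k+\log\Delta)$, where $k=\chi_\ell(F)$. In particular $k\le\theta n$.

Let $\Gamma$ be the graph joining vertices at distance at most $3$ in $F$. For each $v$, put $I_v:=\bigcup_{u\in N[v]}Q_u$, and let $\cS_v$ consist of
\begin{itemize}
\item all sets $X\times Y$ with $X\subseteq L(v)$ and $Y\subseteq[n]$;
\item all sets $\bigcup_{j\in J}(L(u_j)\times\{j\})$ with $J\subseteq[n]$ and $u_j\in N[v]$ for $j\in J$.
\end{itemize}
These sets have size at most $n^2$, and $|\cS_v|\le4^n+(\Delta+2)^n\le e^{cn^2}$. Also $\Delta(\Gamma)\le(\Delta+1)^3\le e^{cn}$ and $|I_v|\le(\Delta+1)n^2\le e^{cn}$. Apply Lemma~\ref{lem:split} with $m=m_1=m_2=n^2$ and $\cS_v^1=\cS_v^2=\cS_v$ to obtain maps $\sigma_v$.

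Call a line $\lambda$ of $v$ \emph{good for $v$} if the following holds for every $u\in N[v]$ of which $\lambda$ is a line: $\sigma_v$ takes each value in $[b]$ on at least $0.95pn$ cells of $\lambda\cap Q_u$. Otherwise $\lambda$ is \emph{bad for $v$}.

\begin{claim}
Each vertex has at most $\theta n$ bad rows and at most $\theta n$ bad columns.
\end{claim}

\begin{proof}
Fix $v$ and $\tau\in[b]$. Let $J$ be the set of rows that are bad because of the value $\tau$, and choose a witness $u_j$ for each $j\in J$. The corresponding member of $\cS_v$ has $n|J|$ cells. By \ref{S2}, $0.05pn|J|\le\varepsilon n^2$. Summing over $\tau$ shows that there are at most $20\varepsilon n/p^2\le\theta n$ bad rows. For columns, use the sets $X\times[n]$ in the same way.
\end{proof}

Assign the classes $1,\dots,a$ to rows and the classes $a+1,\dots,2a$ to columns, and call these classes \emph{ordinary}. Assign the \emph{special} class $2a+1$ to rows and the special class $2a+2$ to columns. For a cell of a line $\lambda$, we call the other line through that cell its \emph{crossing line}.

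For each bad line $\lambda$ of a vertex $u$, we define a set $D(u,\lambda)\subseteq\lambda\cap Q_u$. If $\lambda$ is good for some neighbour $v$ of $u$, fix such a $v$, and let $D(u,\lambda)$ consist of the cells of $\lambda\cap Q_u$ on which $\sigma_v$ equals the special class of $\lambda$. If there is no such neighbour, put $D(u,\lambda):=\lambda\cap Q_u$ and say that $u$ \emph{takes} $\lambda$. In both cases $|D(u,\lambda)|\ge0.95pn$.

For each $u$, choose a set $Z_u$ of \emph{spare} lines of $u$ with two properties:
\begin{itemize}
\item $Z_u$ contains at most $2\zeta n$ rows and at most $2\zeta n$ columns;
\item for every bad line $\lambda$ of $u$, at least $\zeta pn/2$ cells of $D(u,\lambda)$ have their crossing line in $Z_u$.
\end{itemize}
By the Chernoff and union bounds, including each line independently with probability $\zeta$ gives such a set with positive probability.

We now play one round $(\lambda,\tau)$ for each line $\lambda$ and each class $\tau$ assigned to it, in any order.

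\medskip\noindent\emph{Ordinary rounds.}
If $\tau$ is ordinary, the participants are the vertices $u$ for which $\lambda$ is good. The vertex $u$ may offer those cells of $\lambda\cap Q_u$ on which $\sigma_u=\tau$ and whose crossing line is good for $u$ and not in $Z_u$. The number of such cells is at least
\[
 0.95pn-\theta n-2\zeta n\ge0.9pn+k.
\]
Identify these cells with their crossing lines. Then \ref{G1} holds, and \ref{G2} follows from \ref{S2} applied to the sets $X\times Y$. Each vertex follows the strategy of Lemma~\ref{lem:game} for its good rows, and separately for its good columns.

\medskip\noindent\emph{Special rounds.}
If $\tau$ is special, the participants are the vertices $u$ for which $\lambda$ is bad. The vertex $u$ offers any $k$ cells of $D(u,\lambda)$ whose crossing lines are good for $u$, lie in $Z_u$, and contain no cell that $u$ received in an earlier special round. This is possible because $\zeta pn/2-3\theta n=\theta n\ge k$.

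\begin{claim}
Adjacent vertices never receive the same cell.
\end{claim}

\begin{proof}
Suppose that adjacent vertices $u$ and $u'$ both receive the cell $x$, in rounds $(\lambda,\tau)$ and $(\lambda',\tau')$ respectively. These rounds are different. A class and a cell determine the line, so $\tau\ne\tau'$.

Suppose first that $u$ takes $\lambda$. Since $x\in Q_{u'}$, the line $\lambda$ is a line of $u'$, and so it is bad for $u'$. A vertex can receive a cell of one of its bad lines only in the special round of that line. Hence the two rounds are equal, a contradiction. In the same way, $u'$ does not take $\lambda'$.

Therefore there are $v\in N[u]$ and $v'\in N[u']$ with $\sigma_v(x)=\tau$ and $\sigma_{v'}(x)=\tau'$. The vertices $v$ and $v'$ are equal or adjacent in $\Gamma$, which contradicts \ref{S1}.
\end{proof}

It remains to find a diagonal among the cells received by a vertex $u$. No two of the cells that $u$ received in special rounds share a line. These cells cover all bad lines of $u$, and every other line that they cover is spare. Delete the covered lines. Equally many rows and columns remain, and all of them are good for $u$.

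A cell received in an ordinary round of a remaining line has a crossing line that is good and not spare, so that line also remains. By Lemma~\ref{lem:game} and Proposition~\ref{prop:hall}, the cells received in these rounds contain a perfect matching between the remaining rows and columns. Together with the cells from the special rounds, this matching is a diagonal of $Q_u$. By the last claim, the diagonals form an $L$-packing. \qed

\section{Proof of Theorem~\ref{thm:poly}}

We first show that $F$ can be arranged in levels so that the edges between nearby levels form a graph of maximum degree $k^{O(k)}$, while each vertex has fewer than $k$ neighbours far above it. We then find the packing one level at a time, starting from the top. The first step is a variant of the random list argument behind Theorem~\ref{thm:alon}.

\begin{proposition}\label{prop:unbalanced}
Let $k:=\chi_\ell(F)\ge2$ and $K:=k(ek)^k$. For every $A\subseteq V(F)$, at most $K|A|$ vertices outside $A$ have at least $k$ neighbours in $A$.
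\end{proposition}

\begin{proof}
Suppose that there are more, and fix $k$ neighbours in $A$ for each of them. Give each vertex of $A$ a uniformly random type in $[k]$. Any $k$ vertices have distinct types with probability $k!/k^k\ge e^{-k}$. So, for some choice of types, there is a set $A'$ of more than $k^{k+1}|A|$ outside vertices whose fixed neighbours have distinct types.

Give each vertex of type $i$ the list $\{i\}\times[k]$. Independently give each vertex of $A'$ a list $\{(i,c_i):i\in[k]\}$, where the $c_i$ are independent and uniform in $[k]$. For a fixed colouring of $A$, the list of a vertex in $A'$ is exactly the set of colours on its fixed neighbours with probability $k^{-k}$. The probability that some colouring of $A$ extends to $A'$ is therefore at most
\[
 k^{|A|}\exp(-k^{-k}|A'|)\le k^{|A|}e^{-k|A|}<1.
\]
This contradicts $\chi_\ell(F)=k$.
\end{proof}

\begin{lemma}\label{lem:levels}
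Let $k:=\chi_\ell(F)\ge2$. There are $D=k^{O(k)}$ and a map $h:V(F)\to\{0,1,2,\dots\}$ such that every vertex $v$ has
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} fewer than $k$ neighbours $u$ with $h(u)\ge h(v)+2$;
\item\label{L2} at most $D$ neighbours $u$ with $h(u)\ge h(v)-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d$ be the largest average degree of a subgraph of $F$. By Theorem~\ref{thm:alon}, $d\le e^{O(k)}$. With $K$ as in Proposition~\ref{prop:unbalanced}, put $M:=2(K+1)$ and $D:=4dM^2$. Start with $h\equiv0$. While some vertex $v$ violates \ref{L1} or \ref{L2}, increase $h(v)$ by one. We show that this process stops.

At any moment, let $U_j:=\{v:h(v)\ge j\}$ for $j\ge-1$. These sets only grow during the process. For $j\ge1$, each vertex of $U_j$ entered it by violating one of the two conditions. So it has at least $k$ neighbours in $U_{j+1}$ or more than $D$ neighbours in $U_{j-2}$. By Proposition~\ref{prop:unbalanced} and the definition of $d$,
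\[
 |U_j|\le(K+1)|U_{j+1}|+(d/D)|U_{j-2}|.
\]
Let $\Omega:=\max_{j\ge-1}M^j|U_j|$. For $j\ge1$, the last inequality gives $M^j|U_j|\le\Omega/2+\Omega/4$. The maximum is therefore attained at $j=0$, and $\Omega=|V(F)|$. Thus $h$ never exceeds $\log_M|V(F)|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Take $h$ and $D$ from Lemma~\ref{lem:levels}. Let $\Gamma$ be the spanning subgraph of $F$ formed by the edges $uv$ with $|h(u)-h(v)|\le1$. By \ref{L2}, $\Delta(\Gamma)\le D$.

Put $b:=4a$ and $\varepsilon:=\min\{\eta,p/20\}$, and take $c$ from Lemma~\ref{lem:split}. Let $I_v:=Q_v$. Let $\cS_v^1$ consist of the intersections of $Q_v$ with its $2n$ lines, and let $\cS^2_v$ consist of the $4^n$ sets $X\times Y\subseteq Q_v$. If $C$ is large and $n\ge Ck^2\log^2k$, then $D$ and $n^2$ are both at most $e^{c\sqrt n}$. So Lemma~\ref{lem:split} applies with $m=m_1=n$ and $m_2=n^2$. Let $\sigma_v$ be the resulting maps.

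Vertices on even levels will use the classes $1,\dots,2a$, and vertices on odd levels will use the classes $2a+1,\dots,4a$. In each case, assign half of these classes to rows and half to columns.

We choose the diagonals level by level, in decreasing order of $h$. On the current level, play one round $(\lambda,\tau)$ for each line $\lambda$ and each class $\tau$ assigned to it. The participants are the vertices on this level of which $\lambda$ is a line. A participant $v$ may offer those cells of $\lambda\cap Q_v$ on which $\sigma_v=\tau$ and which do not lie in the diagonal of any neighbour $u$ with $h(u)\ge h(v)+2$. By \ref{S2} and \ref{L1}, the number of such cells is at least
\[
 (p-\varepsilon)n-k\ge0.9pn+k.
\]
Condition \ref{G2} follows from \ref{S2} for $\cS^2_v$. Each vertex follows the strategy of Lemma~\ref{lem:game} for its rows, and separately for its columns. By Proposition~\ref{prop:hall}, the cells that it receives contain a diagonal, which we fix.

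Finally, let $uv\in E(F)$. If the levels of $u$ and $v$ differ by at least two, then their diagonals are disjoint by construction. Otherwise $uv\in E(\Gamma)$. By \ref{S1}, a cell received by both vertices was received in the same class. This forces $h(u)=h(v)$, so the cell was received by both in the same round, which is impossible. Hence the diagonals form an $L$-packing.
\end{proof}

\end{document}
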